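# Superstring resolution of bulk-cone singularities in general holographic BCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-point functions in holographic BCFTs can have bulk-cone singularities at cross ratios $\xi_\star$ other than the allowed values $0$ and $-1$. He and Uhlemann showed that tidal excitation of strings resolves them in the simplest braneworld, and gave a qualitative argument for one top-down dual. Working in the same Penrose-limit framework, we treat a general type II dual with all fluxes and all worldsheet bosons and fermions. We show that every singularity with $\xi_\star\neq0,-1$ is resolved, and we determine the exact exponential rate that sets its width. The rate obeys a sum rule over bound states of the tidal equations, with opposite signs for bosons and fermions. It is not in general given by the shockwave approximation. For the D1/D5 BCFT we construct the 10d plane wave and bound the width from below for all parameters.

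## 1 Introduction

The singularities of Lorentzian correlators record how signals travel. In a holographic CFT at infinite coupling, signals can also travel through the bulk. This produces singularities with no counterpart in the causal structure of the boundary [1,2], which should disappear once the bulk ceases to be local.

For bulk-cone singularities, where two insertions are joined by a bulk null geodesic, Dodelson and Ooguri identified a mechanism [3]. A string following the geodesic is excited by tidal forces [4,5], and the amplitude to arrive unexcited falls with its energy. They evaluated this amplitude for AdS black holes at early and late times. The singularity moves off the real axis and leaves a finite bump [6]. Sheta has analyzed the corresponding regimes for asymptotically flat black holes [7], and Batra has studied the further smoothing at finite $G_N$ [8].

In holographic BCFTs, bulk-cone singularities come from geodesics that return from the end of the bulk [9,10]. He and Uhlemann [11] resolved them for undeformed AdS cut off by a brane, where the Penrose limit is a shockwave. For deformed braneworlds and for the top-down D1/D5 solution of [12], they argued that the tidal profile acts as a shockwave at large momentum. They left the $B$-field, the dilaton, the internal directions and the worldsheet fermions to future work.

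In this work we include all of these ingredients and make no shockwave approximation. We find that the amplitude to arrive unexcited decays as $e^{-\alpha'p\Gamma}$, where $p$ is the light-cone momentum, and obtain three results.

1. In any type II BCFT dual, $\Gamma>0$ whenever $\xi_\star\neq0,-1$. The kinematics that makes a singularity forbidden also forces it to be resolved.
2. $\Gamma$ is given by the exact formula (4.7) and by the bound-state sum rule (4.11). The shockwave approximation can predict a positive rate where the true rate is zero.
3. For the D1/D5 solution, $\Gamma$ obeys the explicit positive lower bound (5.11) for all parameters.

Our physical input is the prescription of [3,11] for the stringy propagator, recalled in section 2.2, which we do not derive. The main tools are Jost functions and the trace formulas of [13,14]. To our knowledge they have not previously been used to determine this rate in flux backgrounds.

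**Outline:** Section 2 reviews the singularities and the stringy propagator. Section 3 relates the cross ratio to the Penrose limit. In section 4 we quantize the superstring, establish the resolution and derive the sum rule. Section 5 treats the D1/D5 BCFT, and section 6 is a discussion. Two appendices contain the estimates and the D1/D5 fermions.

## 2 Review of bulk-cone singularities in BCFTs

### 2.1 Returning geodesics

We consider duals of $d$-dimensional BCFTs with string-frame metric

$$ds^2=f^2\left(ds^2_{\mathrm{AdS}_d}+d\tilde s^2\right),\tag{2.1}$$

where $f$ and $d\tilde s^2$ depend only on the internal coordinates. This includes the D1/D5 solutions [12] and the D3/D5/NS5 solutions [15]. The conformal boundary lies at finite distance in $d\tilde s^2$. At a small distance $\theta$ from it $f\simeq L/\theta$, where $L$ is the asymptotic AdS radius.

A null geodesic that leaves the boundary combines a unit-speed timelike geodesic in AdS$_d$ with a unit-speed geodesic of $d\tilde s^2$. Suppose it returns after a length $\Theta$ without meeting a singular source. The BCFT half space is conformal to AdS$_d$, and two points separated there by proper time $t$ have cross ratio $\xi=-\sin^2(t/2)$. The singularity is therefore at

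$$\xi_\star=-\sin^2(\Theta/2).\tag{2.2}$$

A BCFT is expected to be singular only at $\xi=0,-1$ [9], which corresponds to $\sin\Theta=0$. For a braneworld with brane angle $\theta_\star$, one has $\Theta=\pi+2\theta_\star$.

### 2.2 The stringy propagator

We normalize the affine parameter by $dU=f^2d\theta$, where $\theta\in(0,\Theta)$ is the length along the geodesic. The light-cone momentum $p$ is then conjugate to $v=\Theta-t$. Following [3,11], the singular part of the propagator in string theory is

$$G(v)\propto\int_0^\infty dp\;p^{\,\varsigma-1}\,e^{ipv}\,Z(p),\qquad Z(p)=\langle \mathrm{out},p\,|\,\mathrm{in},p\rangle .\tag{2.3}$$

Here $Z$ is the overlap of the early and late vacua of the non-zero modes of a free string in the Penrose limit. The bosonic and fermionic zero modes make up the supergravity propagator. Setting $Z=1$ gives its singularity $(v+i0)^{-\varsigma}$. The value of $\varsigma>0$ will play no role.

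## 3 Penrose limit in general BCFT duals

The Penrose limit of a type II background [16] is

$$ds^2=2dU\,dV+A_{ij}(U)x^ix^jdU^2+d\vec x^{\,2},\qquad H_{Uij}=2h_{ij}(U),\qquad \phi=\phi(U),\tag{3.1}$$

with $i,j=1,\dots,8$. The R-R fields with one $U$ index combine into a real $8\times8$ matrix $M(U)$. In type IIB, up to convention-dependent signs,

$$M=\tfrac14e^{\phi}\left(F_U+\tfrac12F_{Uij}\gamma^{ij}+\tfrac1{2\cdot4!}F_{Uijkl}\gamma^{ijkl}\right).\tag{3.2}$$

In type IIA the even forms appear instead. With primes denoting $U$-derivatives, the only field equation is

$$-\operatorname{tr}\left(A+h^Th\right)+2\phi''=\operatorname{tr}M^TM.\tag{3.3}$$

Near the boundary $f\propto|U|$, so the tangent vector has orthonormal components of order $1/|U|$. The Penrose limit of the vacuum along such a geodesic is trivial. Power-law corrections to the vacuum therefore give

$$A=O(|U|^{-2-\delta}),\qquad h,\,M,\,\phi'=O(|U|^{-1-\delta}),\qquad\delta>0.\tag{3.4}$$

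We assume (3.4) throughout, with each of the first two derivatives lowering the power by one. This is our meaning of "asymptotically AdS".

Let $J(U)$ be the matrix solution of the Jacobi equation $J''=AJ$ with $J\to1$ as $U\to-\infty$. Define

$$\mathcal W=J'(+\infty).\tag{3.5}$$

This is the velocity memory of the wave. It gives the final relative velocity of geodesics that were initially parallel.

Part of $\mathcal W$ is fixed by the cross ratio. Vary the AdS$_d$ part of the geodesic, keeping its starting point and its internal part fixed. This gives a Jacobi field of length $f\sin\theta$ along any of the $d-1$ parallel unit normals $\hat n$ in AdS$_d$. These remain parallel in the full metric, modulo the tangent vector, because parallel transport of transverse directions along a null geodesic is conformally invariant. Hence $J\hat n=(f/L)\sin\theta\;\hat n$.

At the far end $f\simeq L/(\Theta-\theta)\simeq U/L$, and so

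$$\mathcal W\,\hat n=\frac{\sin\Theta}{L^2}\,\hat n,\qquad \sin^2\Theta=-4\,\xi_\star(1+\xi_\star).\tag{3.6}$$

Every geodesic with $\xi_\star\neq0,-1$ thus has $\mathcal W\neq0$, whatever the interior geometry.

## 4 Resolution of bulk-cone singularities

### 4.1 Quantization and particle production

In light-cone gauge, $U=\alpha'p\,\tau$, the Green–Schwarz action on (3.1) is exactly quadratic [17]. Mode number $n$ enters only through $k=n/(\alpha'p)$. The bosons obey

$$-X''+\left(A+2ik\,h\right)X=k^2X,\tag{4.1}$$

and the fermions obey

$$S_1'=-(ik+\omega)S_1+MS_2,\qquad S_2'=(ik+\omega)S_2-M^TS_1,\qquad\omega=\tfrac14h_{ij}\gamma^{ij}.\tag{4.2}$$

The dilaton only adds a c-number proportional to $\phi''$ to the Hamiltonian, and this integrates to zero.

Setting $X=\chi_1+\chi_2$ and $X'=-ik(\chi_1-\chi_2)$, or $\chi_{1,2}=S_{1,2}$, brings both systems to the form

$$\chi_1'=(-ik+q_{11})\chi_1+q_{12}\chi_2,\qquad \chi_2'=(ik+q_{22})\chi_2+q_{21}\chi_1.\tag{4.3}$$

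For the bosons $q_{11}=q_{12}=-q_{21}=-q_{22}=\frac{i}{2k}A-h$. The matrix solution that starts as $(e^{-ikU},0)$ ends as $(\alpha\, e^{-ikU},\beta\, e^{ikU})$. We write $D_B=\det\alpha_B$ and $D_F=\det\alpha_F$.

For real $k$, complex conjugation gives $D(-k)=\overline{D(k)}$. The conserved quantities $|\chi_1|^2\mp|\chi_2|^2$ give

$$\alpha_B^\dagger\alpha_B=1+\beta_B^\dagger\beta_B,\qquad \alpha_F^\dagger\alpha_F=1-\beta_F^\dagger\beta_F.\tag{4.4}$$

Thus $|D_B|\ge1\ge|D_F|$.

We now compute the overlap. The bosonic modes $\pm n$ form one complex vector $X$. Let $F$ solve (4.1) at $-k$, with $F\simeq e^{ikU}$ in the past. The in-vacuum then evolves as

$$(\det F)^{-1}\exp\left(iX^\dagger F'F^{-1}X\right),$$

as one checks from the Riccati equation for $F'F^{-1}$. Its Gaussian overlap with the late vacuum, proportional to $e^{-8ikU-kX^\dagger X}$, is

$$\frac{e^{8ikU}}{\det\left[(kF-iF')/2k\right]}\;\longrightarrow\;\frac1{D_B(-k)}.$$

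The fermionic vacuum at $-k$ fills the eight negative-energy states $S_1$. Its overlap is the Slater determinant $D_F(-k)$. Altogether,

$$Z(p)=\prod_{n=1}^\infty\frac{D_F(-n/\alpha'p)}{D_B(-n/\alpha'p)}.\tag{4.5}$$

Appendix A shows that $D_B$ and $D_F$ are analytic for $\operatorname{Im}k>0$ and continuous up to the real axis, except for $D_B$ at $k=0$. It also shows that $D_F$ is bounded, and that in the closed upper half plane

$$\begin{aligned}
\log D_B&=\frac{i}{2k}I_B+O(k^{-2}),&\quad I_B&=\int dU\,\operatorname{tr}(A+h^Th),\\
\log D_F&=-\frac{i}{2k}I_F+O(k^{-2}),& I_F&=\int dU\,\operatorname{tr}M^TM,\\
D_B&=c_0\,k^{-r}\,(1+o(1)),& r&=\operatorname{rank}\mathcal W.
\end{aligned}\tag{4.6}$$

The first two lines hold for $k\to\infty$. The last holds for $k\to0$, with $c_0\neq0$.

The field equation (3.3) gives $I_B+I_F=0$. The product (4.5) therefore converges absolutely, phase included. Without the fermions, the phase would diverge logarithmically whenever $I_B\ne0$.

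### 4.2 Resolution for all forbidden cross ratios

Define

$$\Gamma=\int_0^\infty dk\,\rho(k),\qquad \rho=\log|D_B|-\log|D_F|\ge0.\tag{4.7}$$

This integral is finite. At large $k$ we have $\rho=O(k^{-2})$, and at small $k$ the term $\log|D_B|$ grows at most logarithmically. The term $\log|D_F|$ is locally integrable because $D_F$ is a non-zero bounded analytic function.

If $\mathcal W\ne0$, the last line of (4.6) shows that $\rho\to\infty$ as $k\to0$. Since $\rho\geq0$ everywhere, it follows that $\Gamma>0$. Physically, a slow mode leaves the wave with the velocity kick $\mathcal W$, and so carries an occupation number of order $\mathcal W^2/k^2$. The $B$-field drops out of (4.1) at $k=0$, and by (4.4) the fermions cannot compensate.

To see that $\Gamma$ is the decay rate, set $P=\alpha'p$ and

$$\mathcal S(P)=-\frac1P\log|Z|=\frac1P\sum_{n\geq1}\rho(n/P).$$

For any $K$, the function $\min(\rho,K)$ is continuous on $[1/K,K]$, and its Riemann sums bound $\mathcal S$ from below. Letting $P\to\infty$ and then $K\to\infty$ gives $\liminf\mathcal S\ge\Gamma$. In the other direction,

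$$\int_{P_0}^{2P_0}\frac{dP}{P}\,\mathcal S(P)=\int_0^\infty dk\,\rho(k)\sum_{kP_0\le n\le2kP_0}\frac1n\;\longrightarrow\;\Gamma\log2\qquad(P_0\to\infty),$$

by dominated convergence, since the inner sum never exceeds $3/2$. The two statements imply that $\mathcal S\to\Gamma$ in measure on these intervals. In particular,

$$\limsup_{p\to\infty}\frac{\log|Z(p)|}{\alpha'p}=-\Gamma.\tag{4.8}$$

Combining this with (3.6) gives our main result.

> Consider a returning null geodesic in a type II background (2.1) with fall-off (3.4). If $\xi_\star\neq0,-1$, or more generally if $\mathcal W\neq0$, then $\Gamma>0$. The propagator (2.3) converges absolutely and is analytic for $\operatorname{Im}v>-\alpha'\Gamma$. It does not converge absolutely for $\operatorname{Im}v<-\alpha'\Gamma$.

The propagator is therefore smooth across the bulk cone. Since $Z$ depends only on $\alpha'p$, it is bounded for real $v$ by a constant times $\alpha'^{-\varsigma}$. In terms of the cross ratio, the strip of analyticity has half-width $\frac12|\sin\Theta|\,\alpha'\Gamma$ to leading order in $\alpha'$.

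### 4.3 A sum rule for the width

The zeros $k_j$ of $D_B$ in the upper half plane are the normalizable solutions of (4.1). By (4.4) and (4.6), they cannot accumulate on the real axis, at the origin or at infinity. They are therefore finite in number. Counting them with multiplicity, the function

$$\log\Big(D_B\prod_j\frac{k-\bar k_j}{k-k_j}\Big)$$

is analytic in the upper half plane and at most logarithmic at $k=0$. At infinity it behaves as $\frac ik\left(\frac12I_B+2\sum_j\operatorname{Im}k_j\right)$, and on the real axis its real part is $\log|D_B|$. Integrating around a large semicircle, as in [13], gives

$$\Gamma_B\equiv\int_0^\infty dk\,\log|D_B|=\frac\pi4I_B+\pi\sum_j\operatorname{Im}k_j.\tag{4.9}$$

This holds separately for each decoupled block of directions.

A block with $A\ge0$ has no zeros. Indeed, contracting (4.1) with a normalized bound state gives

$$k^2-2k\langle ih\rangle-\langle-\partial_U^2+A\rangle=0.$$

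The coefficients are real, so a non-real root requires $\langle-\partial_U^2+A\rangle<0$.

If $D_F$ has no real zeros, the same contour argument applies to its zeros $\tilde k_j$:

$$\Gamma_F\equiv-\int_0^\infty dk\,\log|D_F|=\frac\pi4I_F-\pi\sum_j\operatorname{Im}\tilde k_j.\tag{4.10}$$

The local terms cancel by the field equation, leaving

$$\Gamma=\pi\Big(\sum_{\rm bosons}\operatorname{Im}k_j-\sum_{\rm fermions}\operatorname{Im}\tilde k_j\Big).\tag{4.11}$$

As a check, take $A=-2\operatorname{sech}^2U$ in four directions, with five-form flux $M=\operatorname{sech}U\,\gamma^{1234}$. This solves (3.3), and both potentials are reflectionless, so $\Gamma=0$. There are four bosonic zeros at $k=i$ and eight fermionic zeros at $k=i/2$, in agreement with (4.11).

### 4.4 Braneworlds and the shockwave approximation

In a braneworld we set $h=M=0$, and the brane adds a $\delta$-function to $A$. There is no field equation to make the phase of $Z$ finite. The statements about $|Z|$ do not use that equation, and appendix A allows the $\delta$-function. By (3.6), a braneworld with any warp factor obeying (3.4) therefore has $\Gamma>0$ when $\xi_\star\ne0,-1$.

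Each transverse direction is a Schrödinger problem with bound-state energies $-\kappa_j^2$, and contributes

$$\Gamma=\frac\pi4\int A\,dU+\pi\sum_j\kappa_j.\tag{4.12}$$

For undeformed AdS, $A=L^{-2}\sin\Theta\,\delta(U)$. This gives $\Gamma=\pi|\sin\Theta|/4L^2$, the exponent found in [11].

For a smooth profile, [11] replaces $A(U)$ by $\delta(U)\int A$ at large $p$, which would give $\frac\pi4|\int A|$. However, the potential in (4.1) does not depend on $p$. The rate comes from modes with $n\sim\alpha'p$, and these resolve the profile however large $p$ is.

By (4.12), the shockwave value happens to be correct for $A\geq0$. For $A\le0$, the sharp inequality $\sum_j\kappa_j\le\frac12\int|A|$ of [18] shows that it is only an upper bound on $\Gamma$. It therefore cannot be used to bound the propagator from above.

The error can be total. Take the warp factor

$$f^2=\tanh^2U+(U\tanh U-1)^2,$$

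cut off by a brane at $U=0$. The functions $\tanh U$ and $U\tanh U-1$ have unit Wronskian and solve the Jacobi equation with $A=-2\operatorname{sech}^2U$. They can thus be written as $f\cos\theta$ and $f\sin\theta$, up to a constant shift of $\theta$, and one finds $\Theta=2\pi$. The shockwave approximation gives $\Gamma=\pi$, while the exact value is $\Gamma=0$. Since $\xi_\star=0$ here, the example also shows that the condition on the cross ratio cannot be dropped for braneworlds.

## 5 Top-down holography: D1/D5 BCFTs

### 5.1 The AdS₂ cap in ten dimensions

We use the strip coordinate $z=x+iy$, $0\le y\le\pi/2$, and the parameter $a=2\kappa/\mu_0$ of [11]. We abbreviate

$$s=\sin2y,\qquad c=\cos2y,\qquad b=\sqrt{1+a^2},\qquad Y=a^2+s^2 .$$

The 6d metric is

$$ds_6^2=\frac{\kappa\sqrt Y}{\sqrt2\,|\sinh z|^2}\Big[ds^2_{\mathrm{AdS}_2}+\frac{s^2}{Y}ds^2_{S^2}+\frac4{a^2}|dz|^2\Big].\tag{5.1}$$

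In the construction of [12], it follows from the holomorphic data

$$\mathcal F=\sqrt2\,i\kappa\coth z,\qquad\lambda=R+iI=\frac{\sqrt2}{a}\left(\cosh2z\;e_0+b\,e_1+\sinh2z\;e_2\right),$$

where $e_0,e_1,e_2$ are orthonormal and $e_0$ is timelike. The two-forms are $B^A=\Psi^A\omega_{\mathrm{AdS}_2}+\Phi^A\omega_{S^2}$. By eq. (2.6) of [12],

$$\Phi=-\frac{R\operatorname{Re}\mathcal F}{\sqrt2\,R\cdot R}+\frac{\operatorname{Re}\int\lambda\,d\mathcal F}{2\sqrt2},\qquad \Psi=-\frac{I\operatorname{Re}\mathcal F}{\sqrt2\,I\cdot I}-\frac{\operatorname{Im}\int\lambda\,d\mathcal F}{2\sqrt2}.\tag{5.2}$$

The scalars are described by the unit timelike vector $N$ orthogonal to $R$ and $I$. Its components are

$$N^1=c/\sqrt Y,\qquad N_\pm\equiv N^0\pm N^2=e^{\pm2x}\,b/\sqrt Y.$$

Of the three-forms $G^A=dB^A$, the combination $N\cdot G$ is anti-self-dual, and the combinations orthogonal to $N$ are self-dual.

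We uplift on $M_4=T^4$ or K3 using the $O(2,2)$ truncation of type IIB [19]. We take $e_0\pm e_2$ as the D1 and D5 charge directions and $e_1$ as the F1/NS5 direction. The string-frame fields then have the form familiar from D1/D5 geometries [20]:

$$\begin{gathered}
ds^2=\sqrt{N_+N_-}\,ds_6^2+\sqrt{N_+/N_-}\,ds^2_{M_4},\qquad e^\phi=N_+,\qquad C_0=N^1/N_+,\\
B_{\rm NS}=2B^1,\qquad C_2=2(B^0-B^2),\qquad C_4|_{M_4}=(N^1/N_-)\,\mathrm{vol}_{M_4},
\end{gathered}\tag{5.3}$$

with $F_3=dC_2-C_0H$. Inserting the solution gives

$$\begin{aligned}
ds^2&=f^2\Big[ds^2_{\mathrm{AdS}_2}+\frac{s^2}{Y}ds^2_{S^2}+\frac4{a^2}|dz|^2\Big]+e^{2x}ds^2_{M_4},\qquad f^2=\frac{a^2L^2}{4|\sinh z|^2},\\
B_{\rm NS}&=\frac{f^2}{a}\Big(\frac{s^3}{Y}\,\omega_{S^2}-\sinh2x\;\omega_{\mathrm{AdS}_2}\Big),\qquad L^2=\frac{2\sqrt2\,\kappa b}{a^2}.
\end{aligned}\tag{5.4}$$

### 5.2 Penrose limit for the returning geodesic

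The returning geodesic runs along $x=0$ [11]. We unfold it at $y=\pi/2$, so that $0<y<\pi$. Then $\theta=2y/a$ and $\Theta=2\pi/a$, and the affine parameter is elementary:

$$U=\frac{aL^2}{2}\,u,\qquad u=-\cot y,\qquad w\equiv\frac{dy}{du}=\frac1{1+u^2}.\tag{5.5}$$

In the rest of this section we use $u$ as affine parameter. We label the $S^2$ directions by $1,2$, the AdS$_2$ direction by $3$, and $x$ by $4$. The $M_4$ directions have constant warp factor along the geodesic and are free.

The Jacobi fields in the first four directions are $\zeta(y)/\sin y$. Here $\zeta=s/\sqrt Y$ for $S^2$, $\zeta=\sin(2y/a)$ for AdS$_2$, and $\zeta=y$ for $x$. Each gives a diagonal entry $A=w^2(1+\zeta_{yy}/\zeta)$, so that

$$A_{11}=A_{22}=w^2\Big(1-\frac{4a^2(Y+3c^2)}{Y^2}\Big),\qquad A_{33}=w^2\Big(1-\frac4{a^2}\Big),\qquad A_{44}=w^2.\tag{5.6}$$

Differentiating $B_{\rm NS}$ gives

$$h_{12}=\frac wa\Big(\frac{2a^2c}{Y}-1\Big),\qquad |h_{34}|=\frac wa.\tag{5.7}$$

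At $x=0$ we have $e^\phi F_3=-2N\cdot G-2N_+G^2$. The second term does not contribute, since $\partial_y\Phi^2=\partial_x\Psi^2=0$ there. From (5.2), $N\cdot\partial_y\Phi=-a f^2s^2/Y^{3/2}$. The R-R fluxes are therefore

$$e^\phi|F_u|=e^\phi|F_{u1234}|=e^\phi|F_{u5678}|=\frac{2w|s|}{\sqrt Y},\qquad e^\phi|F_{u12}|=e^\phi|F_{u34}|=\frac{2wa}{\sqrt Y}.\tag{5.8}$$

These give $\operatorname{tr}M^TM=4w^2$.

The field equation (3.3) provides an independent check of the uplift and its normalizations. With $\phi=-\frac12\log Y+\text{const}$,

$$\begin{aligned}
-\operatorname{tr}A/w^2&=-4+\frac4{a^2}+\frac{8a^2(Y+3c^2)}{Y^2},\\
-\operatorname{tr}h^Th/w^2&=-\frac4{a^2}+\frac{8c}{Y}-\frac{8a^2c^2}{Y^2},\\
2\phi''/w^2&=\frac{8s^2-16c^2-8c}{Y}+\frac{16s^2c^2}{Y^2}.
\end{aligned}$$

The three lines add up to $4$, as required. The fall-off (3.4) holds with $\delta=1$.

### 5.3 Width of the resolved singularity

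The Jacobi field $y/\sin y$ tends to $1$ in the past and to $\pi u$ in the future. Hence $\mathcal W\neq0$ for every $a$. The singularity is resolved for all parameters, including those with $\sin\Theta=0$.

For an explicit bound, write $\Gamma=\frac{2}{aL^2}(\hat\Gamma_{12}+\hat\Gamma_{34}+\hat\Gamma_F)$, where the three non-negative terms are computed with $u$ as affine parameter. Using $\int w^2du=\pi/2$, the $(34)$ block has $I_B=\pi(1-a^{-2})$. The total is $I_B=-I_F=-2\pi$, so the $(12)$ block has $I_B=\pi(a^{-2}-3)$. By (4.9),

$$\hat\Gamma_{34}\ge\frac{\pi^2}{4}\left(1-a^{-2}\right),\qquad\hat\Gamma_{12}\ge\frac{\pi^2}4\left(a^{-2}-3\right).\tag{5.9}$$

The first is an equality for $a\ge2$, where $A_{33}\ge0$.

Appendix B shows that four pairs of fermions are free. After a rotation, each of the other four obeys

$$S_1'=-ikS_1+\frac{S_2}{1+u^2},\qquad S_2'=ikS_2-\frac{S_1}{1+u^2}.\tag{5.10}$$

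The parameter $a$ has dropped out, so $\hat\Gamma_F$ is a pure number. The appendix also shows that $\hat\Gamma_F>0.09$ and that $D_F$ has no real zeros, so the sum rule (4.11) applies. Altogether,

$$\alpha'\Gamma>\frac{2\alpha'}{aL^2}\Big[\,0.09+\frac{\pi^2}{4}\max\left(0,\;1-a^{-2},\;a^{-2}-3\right)\Big]\qquad\text{for all }a>0.\tag{5.11}$$

## 6 Discussion

We showed that in type II BCFT duals a forbidden cross ratio implies velocity memory, and that velocity memory implies exponential suppression of the unexcited string. The argument needs no knowledge of the interior. It applies in particular to the D3/D5/NS5 duals of 4d $\mathcal N=4$ SYM BCFTs, for any returning geodesic with $\xi_\star\ne0,-1$ that avoids the five-brane sources.

Section 4 uses only the fall-off (3.4), so it also covers thermal bulk cones at all times. For AdS$_5$ black holes $h=M=0$, and the non-zero part of $A$ is a positive multiple of $\operatorname{diag}(2,-1,-1)$ [3]. The positive entry forces $\mathcal W\ne0$, and the sum rule gives $\Gamma=\pi\sum_j\kappa_j$. When the profile is a shockwave of strength $\mathcal A\operatorname{diag}(2,-1,-1)$, there are two bound states with $\kappa=\mathcal A/2$. This reproduces the exponent in eq. (5.16) of [3].

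Our conclusions hold within the prescription (2.3). We have not controlled corrections beyond the Penrose limit or string loops. Nor have we addressed the order-of-limits issue in passing from bulk to boundary correlators, discussed in section 7 of [3]. We also have not located the displaced singularity along the line $\operatorname{Im}v=-\alpha'\Gamma$. That information is contained in the phase of (4.5), which is finite in the superstring.

## A Jost determinants

**Analyticity and large $k$.** Write $(\chi_1,\chi_2)=e^{-ikU}(\mu,\nu)$. Then (4.3) becomes

$$\mu=1+\int_{-\infty}^U\!dU'\,(q_{11}\mu+q_{12}\nu),\qquad\nu=\int_{-\infty}^U\!dU'\,e^{2ik(U-U')}(q_{21}\mu+q_{22}\nu).$$

For $\operatorname{Im}k\ge0$ the kernel is bounded by the integrable function $|q|$. The Volterra series for $\alpha=\mu(\infty)$ therefore converges, locally uniformly in $k\neq0$ for bosons and uniformly in $k$ for fermions. This gives the analyticity, continuity and boundedness used in section 4.1.

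The ratio $\mathcal R=\nu\mu^{-1}$ satisfies

$$\mathcal R'=2ik\mathcal R+q_{21}+q_{22}\mathcal R-\mathcal Rq_{11}-\mathcal Rq_{12}\mathcal R,\qquad(\log\det\mu)'=\operatorname{tr}(q_{11}+q_{12}\mathcal R).$$

In the integral form of the first equation, one integration by parts and Gronwall's inequality give $\mathcal R=O(k^{-1})$. The remainder $\mathcal R+q_{21}/2ik$ obeys a similar equation. Its source is $(q_{21}'-q_{22}q_{21}+q_{21}q_{11})/2ik$ plus integrable terms of order $k^{-2}$. A second integration by parts shows that the remainder is $O(k^{-2})$, uniformly in $U$. Hence

$$\log D=\int dU\,\operatorname{tr}\Big(q_{11}+\frac i{2k}q_{12}q_{21}\Big)+O(k^{-2}).$$

Since $h$ and $\omega$ are traceless, this gives the first two lines of (4.6). For $h=0$ the bosonic $q$ is $O(1/k)$. The expansion then follows directly from the Volterra series, even if $A$ contains a $\delta$-function.

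**Small $k$.** For $h=0$ the behavior is known [21]. We give a proof that includes $h$.

Let $F_\pm\simeq e^{\pm ikU}$ be the solutions of (4.1) normalized at $U\to\pm\infty$, so that $F_-=J$ at $k=0$. Conjugate points are isolated, so we can choose $U_0$ where both $F_\pm$ are invertible at $k=0$. Set $m_\pm=F_\pm'F_\pm^{-1}$ at $U_0$. The determinant of the fundamental matrix built from $F_\pm$ is constant. Comparing its values at $U_0$ and at $+\infty$ gives

$$(2ik)^8D_B=\det F_-\,\det F_+\,\det(m_+-m_-).\tag{A.1}$$

Write $F_-=e^{-ikU}\varphi$, with $U\le U_0$, $|k|\le1$ and $\operatorname{Im}k\ge0$. Then

$$\varphi=1+\int_{-\infty}^U\!dU'\,\frac{e^{2ik(U-U')}-1}{2ik}\,(A+2ikh)\,\varphi .$$

The kernel is bounded by $(U_0-U')|A|+2|h|$, which is integrable. So $\varphi$ is bounded and continuous in $k$, including at $k=0$. Differentiating, and integrating the $h$ term by parts, gives

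$$\varphi'=-h\varphi+\int_{-\infty}^U\!dU'\,e^{2ik(U-U')}\left[(A+h')\varphi+h\varphi'\right].$$

By (3.4) and Gronwall's inequality, $\varphi'=O(|U|^{-1-\delta})$ uniformly in $k$.

Next consider the combination

$$\mathcal K=J^TF_-'-J'^TF_-+ikJ^TF_-=e^{-ikU}(J^T\varphi'-J'^T\varphi).$$

It vanishes at $-\infty$ and obeys $\mathcal K'=ik\,e^{-ikU}\left[2J^Th\varphi+(J^T\varphi)'\right]$. Dominated convergence then gives, at $U_0$,

$$J^TF_-'-J'^TF_-=-ik\,(1+E_-)+o(k),\qquad E_-=-2\int_{-\infty}^{U_0}dU\,J^ThJ.$$

The matrix $E_-$ is real and antisymmetric. Since $m_-(0)$ is symmetric, the left side equals $J^T\left(m_-(k)-m_-(0)\right)F_-$. Therefore

$$m_-(k)=m_-(0)-ik\,J^{-T}(1+E_-)J^{-1}+o(k).$$

The same argument on the right gives the analogous formula for $m_+$, with $+ik$. Hence

$$m_+-m_-=T_0+ik\,T_1+o(k),$$

where $T_0$ is real and symmetric, and $T_1$ is real with positive definite symmetric part.

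The kernel of $T_0$ corresponds to Jacobi fields bounded at both ends, and so does the kernel of $\mathcal W$. Thus $T_0$ has rank $r$. The restriction of $T_1$ to $\ker T_0$ is invertible by positivity. It follows that $\det(m_+-m_-)$ is a non-zero constant times $k^{8-r}(1+o(1))$. With (A.1) this proves the last line of (4.6).

## B Worldsheet fermions for the AdS₂ cap

**Reduction to (5.10).** Split the spinors into the two four-dimensional eigenspaces of $\gamma^{1234}$. Self-dual three-forms act on one eigenspace and anti-self-dual three-forms on the other. By (5.8), the contributions of $F_1$ and $F_5$ add on one eigenspace and cancel on the other.

In the Penrose limit $e^\phi F_3=-2N\cdot G$ is anti-self-dual. The anti-self-dual part of $H=2G^1$ is $N^1$ times this. On the anti-self-dual eigenspace we write $\gamma^{12}=i$. With Pauli matrices acting on $(S_1,S_2)$, equation (4.2) becomes

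$$S'=\Big[-ik\sigma_3+m\,i\sigma_2+\frac{iaw}{\sqrt Y}\Big(\sigma_1+\epsilon\frac{c}{\sqrt Y}\sigma_3\Big)\Big]S,\tag{B.1}$$

where $\epsilon=\pm1$, and $m$ is either $0$ or $\pm sw/\sqrt Y$.

Duality covariance fixes $m$, independently of sign conventions. At $k=0$, (B.1) is the supergravity connection on spinors. It is covariant under the local $SO(2)$ that rotates the two anti-self-dual tensors of the $O(2,2)$ theory. The coefficients of $(\sigma_1,\sigma_3)$ form this doublet, and $m\,i\sigma_2$ is the composite connection.

In our solution the doublet points along $N$. This direction is covariantly constant, because the anti-self-dual plane is spanned by $N$ and a constant vector. The angle of the doublet, $\vartheta=\epsilon\arctan(c/\sqrt Y)$, must therefore satisfy $\vartheta'=2m$. This gives $m=-\epsilon sw/\sqrt Y$.

In particular $m\ne0$, so $M$ vanishes on the other eigenspace. The fermions there decouple, and a rotation removes $\omega$. On the anti-self-dual eigenspace,

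$$M=\frac{w\,(-\epsilon s+ia)}{\sqrt Y}=w\,e^{i\varpi},\qquad\varpi'=\frac{2\epsilon\,acw}{Y}.$$

The rotation $S\to e^{i\varpi\sigma_3/2}S$ removes both this phase and the last term in (B.1), leaving (5.10). Thus $D_F=\mathsf d(k)^4$, where $\mathsf d$ is the Jost function of (5.10).

**Zeros.** At $k=0$ we have $\mathsf d=\cos\int w\,du=-1$. For real $k\ne0$, (5.10) describes a spin precessing about a field along $(0,-w,k)$. The angle between spin and field changes by at most the angle swept out by the field, which is $2\arctan(1/|k|)<\pi$. The spin cannot flip completely, so $\mathsf d$ has no real zeros.

For a non-negative, integrable, single-lobe potential, Klaus and Shaw [22] showed that the zeros in the upper half plane are imaginary and simple. Their number equals the number of positive odd multiples of $\pi/2$ below $\int w\,du$. Here $\int w\,du=\pi$, so there is exactly one zero, which we write as $k=i\eta/2$.

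**Lower bound.** Define the moments

$$n_j=-\frac2\pi\int_{-\infty}^\infty dk\,(2k)^j\log|\mathsf d|,$$

which are non-negative for even $j$. Then $\hat\Gamma_F=\pi n_0$. The Zakharov–Shabat trace identities [14] give

$$\begin{aligned}
2\eta+n_0&=\int w^2\,du=\frac\pi2,\\
\tfrac23\eta^3-n_2&=\int(w^4-w'^2)\,du=\frac\pi{16},\\
\tfrac25\eta^5+n_4&=\int(w''^2-10w^2w'^2+2w^6)\,du=\frac{19\pi}{128}.
\end{aligned}$$

Suppose $\eta\ge0.77$. Then $n_0<0.0308$, $n_4<0.359$ and $n_2>0.107$. This gives $n_0n_4<0.0111<n_2^2$, contradicting the Cauchy–Schwarz inequality. Hence $\eta<0.77$, and

$$\hat\Gamma_F=\pi\left(\frac\pi2-2\eta\right)>0.09 .$$

## References

1. J. Maldacena, D. Simmons-Duffin and A. Zhiboedov, *Looking for a bulk point*, arXiv:1509.03612.
2. V. Hubeny, H. Liu and M. Rangamani, *Bulk-cone singularities & signatures of horizon formation in AdS/CFT*, hep-th/0610041.
3. M. Dodelson and H. Ooguri, *Singularities of thermal correlators at strong coupling*, arXiv:2010.09734.
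4. G. Horowitz and A. Steif, *Strings in strong gravitational fields*, Phys. Rev. D 42 (1990) 1950.
5. S. Giddings, D. Gross and A. Maharana, arXiv:0705.1816; E. Martinec and N. Warner, arXiv:2009.07847.
6. M. Dodelson, C. Iossa, R. Karlsson, A. Lupsasca and A. Zhiboedov, *Black hole bulk-cone singularities*, arXiv:2310.15236.
7. A. Sheta, *The Stringy Photon Sphere*, arXiv:2610.30426.
8. G. Batra, *A non-prompt null ray cures its own singularity*, arXiv:2610.22478.
9. W. Reeves, M. Rozali, P. Simidzija, J. Sully, C. Waddell and D. Wakeham, *Looking for (and not finding) a bulk brane*, arXiv:2108.10345.
10. J. Kastikainen and S. Shashi, *Structure of holographic BCFT correlators from geodesics*, arXiv:2109.00079.
11. D. He and C. F. Uhlemann, *Resolving BCFT bulk-cone singularities in braneworlds and top-down holography*, arXiv:2509.08893.
12. M. Chiodaroli, E. D'Hoker and M. Gutperle, *Simple holographic duals to boundary CFTs*, arXiv:1111.6912.
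13. V. Zakharov and L. Faddeev, Funct. Anal. Appl. 5 (1971) 280.
14. V. Zakharov and A. Shabat, Sov. Phys. JETP 34 (1972) 62.
15. E. D'Hoker, J. Estes and M. Gutperle, arXiv:0705.0022 and arXiv:0705.0024; O. Aharony, L. Berdichevsky, M. Berkooz and I. Shamir, arXiv:1106.1870.
16. R. Penrose, in *Differential Geometry and Relativity* (Reidel, 1976) 271; R. Güven, *Plane wave limits and T-duality*, hep-th/0005061.
17. J. Russo and A. Tseytlin, hep-th/0202179 and hep-th/0208114; S. Mizoguchi, T. Mogami and Y. Satoh, *Penrose limits and Green-Schwarz strings*, hep-th/0209043.
18. D. Hundertmark, E. Lieb and L. Thomas, Adv. Theor. Math. Phys. 2 (1998) 719.
19. M. Duff, H. Lü and C. Pope, hep-th/9807173; see also M. Chiodaroli, E. D'Hoker, Y. Guo and M. Gutperle, arXiv:1107.1722.
20. S. Giusto, L. Martucci, M. Petrini and R. Russo, *6D microstate geometries from 10D structures*, arXiv:1306.1745.
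21. T. Aktosun, M. Klaus and C. van der Mee, J. Math. Phys. 42 (2001) 4627.
22. M. Klaus and J. K. Shaw, Phys. Rev. E 65 (2002) 036607; SIAM J. Math. Anal. 34 (2003) 759.
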